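\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\gzip}{G\text{-}\mathtt{Zip}^{\mu}}
\newcommand{\fp}{\mathbf F_p}
\newcommand{\RR}{\mathbf R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}

\title[Hasse generators and principal purity]{Hasse generators and principal purity:\\ Criteria, classification and applications}
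\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Koskivirta showed that the zip stratification of $\gzip$ is uniformly principally pure when $\mu$ is quasi-constant or $p$ is large. They asked for which pairs $(G,\mu)$ it is principally pure, and for which it is uniformly so. We answer both questions, for every connected, reductive $\fp$-group $G$, every cocharacter $\mu$ and every prime $p$. The Hasse generators are cut out among the $L$-ample characters, $L=\mathrm{Cent}(\mu)$, by one linear inequality for each simple root outside $L$. Principal purity holds exactly when $p$ exceeds the spectral radii of certain nonnegative integer matrices attached to the strata. When $G^{\ad}$ is absolutely simple, we list all the uniformly principally pure cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Group-theoretical Hasse invariants are sections of line bundles which cut out the boundaries of the strata in the stack of $G$-Zips of Pink--Wedhorn--Ziegler \cite{PWZ1,PWZ2}. Goldring and Koskivirta constructed them under numerical hypotheses in \cite{GK-strata,GK-flags}. In \cite{GK-qc} they deduced from their classification of quasi-constant characters that such sections exist, for all primes, whenever the underlying cocharacter is quasi-constant.

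This paper replaces these sufficient conditions by necessary and sufficient ones. We first recall the problem and what is known about it, and then state the results.

\subsection{Group-theoretical Hasse invariants}\label{sec-intro-setup}
Fix a prime $p$, an algebraic closure $k$ of $\fp$, a connected, reductive $\fp$-group $G$ and a Borel pair $(B,T)$ over $\fp$. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, the roots of $B$ and the simple roots, and let $W$ be the Weyl group. Write $\varphi$ for the Frobenius isogeny of $G$. It defines a finite order automorphism $\sigma$ of the based root datum by $\xi\circ\varphi=p\sigma^{-1}\xi$ for $\xi\in X^*(T)$.

Let $V^\vee$ be the real span of the coroots and $V$ its dual. We use the same letter for a character and its image in $V$. The fundamental weights $\eta(\alpha)$, $\alpha\in\Delta$, form a basis of $V$.

Let $\mu$ be a cocharacter of $G_k$. After conjugation we may assume that $\mu\in X_*(T)$ is dominant. Put
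\[
L=\mathrm{Cent}(\mu),\qquad I=\{\alpha\in\Delta\mid\pair{\alpha}{\mu}=0\},\qquad K=\Delta\setminus I .
\]
Each $\lambda\in X^*(L)$ gives a line bundle $\mathscr V(\lambda)$ on $\gzip$. A \underline{Hasse invariant} of weight $\lambda$ for a zip stratum $X$ is a section of some $\mathscr V(n\lambda)$, $n\geq1$, over the reduced closure $\overline X$, with non-vanishing locus $X$. One calls $\gzip$ \underline{principally pure} if every stratum has a Hasse invariant of some weight. If one weight $\lambda$ serves for all strata, then $\lambda$ is a \underline{Hasse generator} and $\gzip$ is \underline{uniformly principally pure}.

\begin{question}[{\cite[Question 1.5.1]{GK-qc}}]\label{q-main}
Which stacks $\gzip$ are principally pure, and which are uniformly principally pure?
\end{question}

The open stratum was treated by Koskivirta--Wedhorn \cite{KW}. For the other strata, the basic result is \cite[Th.~3.2.3]{GK-strata}. A character $\lambda\in X^*(L)$ is \underline{$L$-ample} if $\pair{\lambda}{\alpha^\vee}<0$ for all $\alpha\in K$. It is \underline{$(p,L)$-admissible} if, in addition, the ratio of any two nonzero values of $|\pair{\lambda}{\cdot}|$ on a $W\rtimes\langle\sigma\rangle$-orbit of coroots is at most $p-1$. That theorem says that $(p,L)$-admissible characters are Hasse generators. It is the source of uniform principal purity for quasi-constant $\mu$ \cite[Th.~1.5.2]{GK-qc} and of the bounds on $p$ in \cite[Appendix~A]{GK-qc}.

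In the opposite direction, \cite{GK-flags} gives a counter-example to principal purity with $p=2$. Alexandre \cite{Alexandre} computed divisors of sections on flag strata of symplectic groups, and observed that the bound on ratios is not necessary. A characteristic zero analogue of the problem was studied recently by Koskivirta--La Porta \cite{KL}.

\subsection{Criteria I: Hasse generators}
For $x\in V^\vee$, let $x^+$ denote its dominant $W$-conjugate. For each $\alpha\in\Delta$ there is a unique $e_\alpha\in V^\vee$ such that
\begin{equation}\label{eq-e}
p\,e_\alpha=\sigma^{-1}(e_\alpha-\alpha^\vee)^+ .
\end{equation}
It is dominant and rational, and it is found by iterating a contraction (\S\ref{sec-e}). It does not depend on $\mu$. We write $\rho(N)$ for the spectral radius of a square matrix $N$, with $\rho(N)=0$ if $N$ is empty.

\begin{theorem}\label{th-generators}
Let $G$, $\mu$ and $p$ be arbitrary.
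\begin{enumerate}
\item Let $\lambda\in X^*(L)$. Then $-\lambda$ is a Hasse generator of $\gzip$ if and only if it is $L$-ample and
\[
\pair{\lambda}{\alpha^\vee}>\pair{\lambda}{e_\alpha}\tag{$H_\alpha$}
\]
for every $\alpha\in K$.
\item The stack $\gzip$ is uniformly principally pure if and only if the nonnegative matrix $(\pair{\eta(\beta)}{e_\alpha})_{\alpha,\beta\in K}$ has spectral radius less than $1$.
\end{enumerate}
\end{theorem}

\subsection{Criteria II: Principal purity}
The zip strata are indexed by the set
\[
\Acal=\{a\in W\sigma\mid a^{-1}(I)\subset\Phi^+\}
\]
(\S\ref{sec-strata}). For $a\in\Acal$, the matrix
\[
N_a=\big(\pair{\eta(\gamma)}{a^{-1}\beta^\vee}\big)_{\gamma,\beta\in I}
\]
has nonnegative integer entries. Put $R(G,\mu)=\max_{a\in\Acal}\rho(N_a)$. This number depends only on the Dynkin diagram, on $\sigma$ and on $I$.

\begin{theorem}\label{th-pure}
Let $G$, $\mu$ and $p$ be arbitrary. Then $\gzip$ is principally pure if and only if $p>R(G,\mu)$.
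\end{theorem}

The main point is necessity. We show that a stratum of largest dimension among those with $\rho(N_a)\geq p$ has no Hasse invariant of any weight.

\subsection{Classification}\label{sec-intro-class}
Suppose that $G^{\ad}$ is absolutely simple. Then the inequalities $(H_\alpha)$ can be solved. Let $\theta_\alpha=(\alpha^\vee)^+$, and let $c(\alpha)$ be the coefficient of $\alpha^\vee$ in $\theta_\alpha$. In the simply-laced types, $c(\alpha)$ is the multiplicity of $\alpha$ in the highest root. In the other types, its values along the Dynkin diagram are
\[
B_n,\ C_n:\ (1,2,\dots,2,1),\qquad F_4:\ (2,3,3,2),\qquad G_2:\ (2,2).
\]
Put $c(K)=\sum_{\alpha\in K}c(\alpha)$. When $G^{\ad}$ is the split group $PGL(n)$, we describe $L$ by the ordered list of its block sizes.

\begin{theorem}\label{th-class}
Suppose $G^{\ad}$ is absolutely simple. Then $\gzip$ is uniformly principally pure if and only if either $p>c(K)$, or one of the following holds up to reversing the Dynkin diagram:
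\begin{enumerate}
\item $G^{\ad}\cong PGL(n)$, $p=2$, and the blocks are $(1,1,2)$, $(1,2,2)$ or $(1,l,1)$ with $l\geq1$;
\item $G^{\ad}\cong PGL(n)$, $p=3$, and the blocks are $(1,l,m,1)$ with $l,m\geq1$;
\item $G$ has type $F_4$, $p=5$ and $K=\{\alpha_2,\alpha_4\}$;
\item $G$ has type $F_4$, $p=7$ and $K=\{\alpha_1,\alpha_2,\alpha_4\}$.
\end{enumerate}
In these four cases $p=c(K)$.
\end{theorem}

\begin{rmk}\label{rmk-new}
No $(p,L)$-admissible character exists in cases (a)--(d). None exists either in types $B_n$ and $C_n$ when $K$ contains both ends of the diagram and $p=c(K)+1$ (see Rmk.~\ref{rmk-no-admissible}). Thus these positive cases lie outside the scope of \cite[Th.~3.2.3]{GK-strata}.
\end{rmk}

For other groups, and for non-uniform principal purity in general, our answer to Question~\ref{q-main} consists of the criteria above. We do not give a closed formula for $R(G,\mu)$.

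\subsection{Applications}
The first application is a converse to \cite[Th.~1.5.2]{GK-qc}.

\begin{corollary}\label{cor-qc}
Suppose that $p=2$ and that $G^{\ad}$ is absolutely simple and not split of type $A$. Then $\gzip$ is uniformly principally pure if and only if $\mu$ is quasi-constant.
\end{corollary}

The second shows that every bound in the table of \cite[Appendix~A]{GK-qc} is optimal, even for principal purity.

\begin{corollary}\label{cor-max}
Suppose $K=\{\alpha\}$. Then $\gzip$ is principally pure if and only if it is uniformly so. If $G^{\ad}$ is absolutely simple, this happens if and only if $p>c(\alpha)$.
\end{corollary}

\begin{rmk}
In general the two notions differ. If $\mu$ is regular, then $R(G,\mu)=0$ and principal purity holds for all $p$. For $GL(n)$ with $n\geq5$ and $\mu$ regular, it is uniform only when $p\geq n$.
\end{rmk}

\begin{rmk}
The last remark of \cite{GK-qc} leaves open the case of $E_8$ with $K=\{\alpha_1,\alpha_3,\alpha_4\}$ and $p=11$. Here $c(K)=12$, so uniform principal purity fails.
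\end{rmk}

\subsection{Outline}
In \S\ref{sec-notation}, the existence of a Hasse invariant on one stratum is translated into inequalities, by the method of \cite{GK-strata,GK-flags}. The rest of the paper concerns root systems only. Th.~\ref{th-generators} is proved in \S\ref{sec-generators} and Th.~\ref{th-pure} in \S\ref{sec-pure}. The classification and the two corollaries are proved in \S\ref{sec-class}.

\section{Notation and structure theory}\label{sec-notation}

\subsection{Notation}
Let $\Phi_I$ and $W_I$ be the root system and the Weyl group of $L$. Let $V_L\subset V$ be the span of the $\eta(\alpha)$, $\alpha\in K$. The image of $X^*(L)$ is a lattice in $V_L$. We fix a $W\rtimes\langle\sigma\rangle$-invariant inner product $(\,,)$ on $V$, and the dual one on $V^\vee$. Coordinates for root systems are those of \cite[Planches]{Bourbaki}.

We use the following parts of the Perron--Frobenius theorem \cite[Chap.~8]{HJ}, for a nonnegative square matrix $N$. The number $\rho(N)$ is an eigenvalue with a nonnegative eigenvector, which is positive if all entries of $N$ are. A principal submatrix of $N$ has spectral radius at most $\rho(N)$. For $t>0$, one has $\rho(N)<t$ if and only if $Nx<tx$ coordinatewise for some positive vector $x$, and then $(t-N)^{-1}$ is nonnegative.

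\subsection{Zip strata}\label{sec-strata}
Let $P^+\supset B$ be the parabolic with Levi $L$, let $P$ be its opposite, and put $Q=\varphi(P^+)$. With bars denoting Levi projections, the zip group is
\[
E=\{(x,y)\in P\times Q\mid\varphi(\bar x)=\bar y\}.
\]
It acts on $G_k$ by $(x,y)\cdot g=xgy^{-1}$, and $\gzip=[E\backslash G_k]$ \cite{PWZ2}. A character $\lambda$ of $L$ is viewed as one of $E$ through $(x,y)\mapsto\bar x$. Sections of $\mathscr V(\lambda)$ are functions $f$ with $f(\epsilon\cdot g)=\lambda(\epsilon)f(g)$ for $\epsilon\in E$.

Let $B_1=(B\cap L)R_u(P)$. This is a Borel subgroup, and the elements of $I$ are among its simple roots. For $a=w\sigma\in\Acal$, let $O_a=E\cdot\dot w$ and $X_a=[E\backslash O_a]$, and put
\[
\Inv(a)=\{\delta\in\Phi^+\mid a\delta\text{ is not a root of }P\}
=\{\delta\in\Phi^+\mid a\delta\text{ is not a root of }B_1\}.
\]
The two sets agree because $a^{-1}$ maps the negative roots of $L$ to negative roots.

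If $g\in N_G(T)$ conjugates $B$ to $B_1$, then $(B,T,g)$ is a frame in the sense of \cite{PWZ1}. So \cite[Ths.~1.3, 1.5 and 8.1]{PWZ1} give the following. The $O_a$, $a\in\Acal$, are the distinct $E$-orbits in $G_k$. The reduced stabilizers are extensions of finite groups by unipotent groups. Finally,
\begin{equation}\label{eq-orbit}
B_1\dot wB\subset O_a,\qquad \dim O_a=\dim P+|\Inv(a)|.
\end{equation}

\subsection{Hasse invariants on one stratum}
For $\lambda\in V_L$ and $a\in W\sigma$, put
\[
\chi_a=\chi_a(\lambda)=(p-a)^{-1}\lambda\in V .
\]
This makes sense because $a$ has finite order. The next statement is a variant of the criterion behind \cite[Th.~3.2.3]{GK-strata}, which rests on Chevalley's formula. We include a proof, since we need both implications and all the roots in $\Inv(a)$.

\begin{proposition}\label{prop-stratum}
Let $a\in\Acal$ and $\lambda\in X^*(L)$. Then $X_a$ has a Hasse invariant of weight $-\lambda$ if and only if $\pair{\chi_a}{\delta^\vee}>0$ for all $\delta\in\Inv(a)$.
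\end{proposition}

\begin{proof}
Write $a=w\sigma$, $O=O_a$ and $C=B_1\dot wB$. The group $E_1=E\cap(B_1\times G)$ lies in $B_1\times B$, and $E/E_1\cong P/B_1$. Hence the action map
\[
\pi:Y=E\times^{E_1}\overline C\longrightarrow\overline O
\]
is proper and surjective. Since $\dim C=\dim B+|\Inv(a)|$, we have $\dim Y=\dim O$ by \eqref{eq-orbit}. The $E$-stable set $E\cdot(\overline C\setminus C)$ has smaller dimension, so it does not meet the orbit $O$. Thus $\overline C\cap O=C$.

The image of the stabilizer of $\dot w$ under $\lambda$ is finite. So for some $n\geq1$ there is a unit $f$ on $O$, of weight $-n\lambda$, with $f(\dot w)=1$. An eigenfunction on $O$ is determined up to a scalar by its weight. Hence a Hasse invariant of weight $-\lambda$ exists if and only if a positive power of $f$ extends to $\overline O$ and vanishes off $O$.

The function $(u,t,u')\mapsto f(u\dot wtu')$ is a unit on $R_u(B_1)\times T\times R_u(B)$, so it equals $\xi(t)$ for some $\xi\in X^*(T)$. Evaluating $f$ at $t\dot w\varphi(t)^{-1}$ gives $w\xi-p\sigma^{-1}\xi=-n\lambda$. Therefore $\sigma^{-1}\xi=n\chi_a$ in $V$.

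Let $\delta\in\Inv(a)$ and $\beta=\sigma\delta$, and let $\iota:SL(2)\to G_k$ be the homomorphism attached to $\beta$. The root group of $-w\beta$ lies in $B_1$. Decomposing $x\in SL(2)$ into lower unipotent, diagonal and upper unipotent factors, we get
\begin{equation}\label{eq-sl2}
\dot w\iota(x)\in C\quad\text{and}\quad f(\dot w\iota(x))=x_{11}^{\,n\pair{\chi_a}{\delta^\vee}}\qquad\text{if }x_{11}\neq0 .
\end{equation}
If $x_{11}=0$, then $\dot w\iota(x)$ lies in the cell $C_\delta=B_1\dot w\dot s_\beta B\subset\overline C\setminus C$, and so outside $O$. This proves that the inequalities are necessary.

Conversely, assume that they hold. The Schubert variety $\overline C$ is normal. Its boundary is the closure of its cells of codimension one, and each of these is of the form $C_\delta$. Suppose $f|_C$ had order $\leq0$ along such a cell. Then the $B_1\times B$-eigenfunction $1/f$ would be regular at every point of $C_\delta$, contrary to \eqref{eq-sl2}. So $f|_C$ extends to $\overline C$ and vanishes on the boundary. Consequently $\pi^*f$ extends to $Y$ and vanishes off $\pi^{-1}(O)$.

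Put $D=k[\overline O]$. As $\pi$ is proper, $D[f]$ is finite over $D$ and $Y\to\operatorname{Spec}D[f]$ is surjective. The zero locus of the conductor of $D\subset D[f]$ lies over $\overline O\setminus O$, where $f$ vanishes. So a power of $f$ lies in the conductor, hence in $D$, and it vanishes off $O$.
\end{proof}

\subsection{Orbits of roots}
Let $a\in\Acal$ and $\lambda\in V_L$. Since $p\chi_a-a\chi_a=\lambda$ is orthogonal to the coroots of $L$,
\begin{equation}\label{eq-expand}
\pair{\chi_a}{a^{-1}\beta^\vee}=p\pair{\chi_a}{\beta^\vee}\qquad(\beta\in\Phi_I).
\end{equation}
Consider the $W_I$-stable open cone
\[
\Omega=\{\chi\in V\mid\pair{\chi}{\delta^\vee}>0\text{ for all }\delta\in\Phi^+\setminus\Phi_I\}.
\]
It contains every dominant $\chi$ with $\pair{\chi}{\alpha^\vee}>0$ for all $\alpha\in K$.

\begin{lemma}\label{lem-omega}
If $\chi_a\in\Omega$, then $\pair{\chi_a}{\delta^\vee}>0$ for all $\delta\in\Inv(a)$.
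\end{lemma}

\begin{proof}
The periodic sequence $\delta,a^{-1}\delta,a^{-2}\delta,\dots$ contains $a\delta\notin\Phi_I$. Let $a^{-m}\delta$ be its first term outside $\Phi_I$. This root is positive because $a\in\Acal$. By \eqref{eq-expand}, $\pair{\chi_a}{\delta^\vee}=p^{-m}\pair{\chi_a}{a^{-m}\delta^\vee}>0$.
\end{proof}

\begin{lemma}\label{lem-chain}
Let $\alpha\in K$, and let $m\geq0$ be minimal with $a^{m+1}\alpha\notin\Phi_I$. Put $\delta=a^m\alpha$ and $a'=as_\delta$.
\begin{enumerate}
\item The roots $a\alpha,\dots,a^m\alpha$ lie in $I$, and $\pair{\chi_a}{\alpha^\vee}=p^m\pair{\chi_a}{\delta^\vee}$.
\item One has $a'\in\Acal$. If $\delta\notin\Inv(a)$, then $\Inv(a')=s_\delta\Inv(a)\sqcup\{\delta\}$.
\item The numbers $\pair{\chi_a}{\delta^\vee}$ and $\pair{\chi_{a'}}{\delta^\vee}$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $m$ exists because $a$ has finite order. Suppose $\gamma\in\Delta$ and $a\gamma\in\Phi_I$. Then $a\gamma$ is positive, so it is a sum of elements of $I$. Applying $a^{-1}$ writes the simple root $\gamma$ as a sum of the same number of positive roots. Hence $a\gamma\in I$. With \eqref{eq-expand}, this gives (a).

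In particular $\delta$ is simple, so $s_\delta$ permutes $\Phi^+\setminus\{\delta\}$. Since $a\delta\notin\Phi_I$, we have $\delta\notin a^{-1}(I)$, and exactly one of $a\delta$ and $a'\delta=-a\delta$ is a root of $P$. This gives (b).

Finally, $(p-a')\chi=(p-a)\chi+\pair{\chi}{\delta^\vee}a\delta$ for all $\chi\in V$. Take $\chi=\chi_{a'}$, apply $(p-a)^{-1}$ and pair with $\delta^\vee$. The result is
\[
\pair{\chi_a}{\delta^\vee}=\big(1+\pair{(p-a)^{-1}a\delta}{\delta^\vee}\big)\pair{\chi_{a'}}{\delta^\vee}
=\frac{\det(p-a')}{\det(p-a)}\pair{\chi_{a'}}{\delta^\vee}.
\]
Both determinants are positive, as $a$ and $a'$ are real operators of finite order and $p>1$.
\end{proof}

\section{Hasse generators}\label{sec-generators}
Each inequality $(H_\alpha)$ is imposed by a single stratum, which is constructed in \S\ref{sec-e}. To see that these few strata control all the others, we replace $W\sigma$ by its convex hull and argue by connectedness (\S\ref{sec-convex}).

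\subsection{The extremal strata}\label{sec-e}
For $x,y\in V^\vee$ one has $(x^+,y^+)\geq(x,y)$, hence $|x^+-y^+|\leq|x-y|$. So $e\mapsto p^{-1}\sigma^{-1}(e-\alpha^\vee)^+$ is a contraction, and \eqref{eq-e} has a unique solution. Equivalently, $e_\alpha$ is the only dominant vector such that
\begin{equation}\label{eq-e-a}
a^{-1}(e_\alpha-\alpha^\vee)=p\,e_\alpha\quad\text{for some }a\in W\sigma .
\end{equation}
For such an $a$, solving this linear equation shows that $e_\alpha$ is rational and that
\begin{equation}\label{eq-series}
e_\alpha=-\sum_{j\geq1}p^{-j}a^{-j}\alpha^\vee .
\end{equation}

For any endomorphism $b$ of $V$ and any $\chi\in V$, one has the identity
\begin{equation}\label{eq-identity}
\pair{(p-b)\chi}{\alpha^\vee-e_\alpha}=p\pair{\chi}{\alpha^\vee}+\big[\pair{b\chi}{e_\alpha-\alpha^\vee}-\pair{\chi}{p\,e_\alpha}\big].
\end{equation}

\begin{lemma}\label{lem-extremal}
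For each $\alpha\in K$ there is $a\in\Acal$ such that $\pair{\lambda}{\alpha^\vee-e_\alpha}=p\pair{\chi_a(\lambda)}{\alpha^\vee}$ for all $\lambda\in V_L$.
\end{lemma}

\begin{proof}
Choose $a=w\sigma$ as in \eqref{eq-e-a}, with $w$ of minimal length. Let $\beta\in I$. Since $\beta\neq\alpha$ and $e_\alpha$ is dominant,
\[
0\leq\pair{\beta}{e_\alpha-\alpha^\vee}=p\pair{a^{-1}\beta}{e_\alpha}.
\]
If $a^{-1}\beta$ were negative, both sides would vanish. Then $s_\beta a$ would also satisfy \eqref{eq-e-a}, although $s_\beta w$ is shorter than $w$. Hence $a\in\Acal$. The bracket in \eqref{eq-identity} vanishes for $b=a$, which gives the formula.
\end{proof}

\subsection{A convexity argument}\label{sec-convex}
Let $\Ccal$ be the convex hull of $W\sigma$ in $\operatorname{End}(V)$. It is stable under conjugation by $W$. It contains $0$, which is the average of $W\sigma$. Its elements have operator norm at most $1$, so $\chi_b=(p-b)^{-1}\lambda$ is defined for all $b\in\Ccal$.

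\begin{proposition}\label{prop-convex}
Suppose $\lambda\in V_L$ satisfies $\pair{\lambda}{\alpha^\vee}>0$ and $(H_\alpha)$ for all $\alpha\in K$. Then $\chi_b\in\Omega$ for all $b\in\Ccal$.
\end{proposition}

\begin{proof}
The set of $b\in\Ccal$ with $\chi_b\in\Omega$ is open and contains $0$. Since $\Ccal$ is connected, it suffices to show that $\chi_b\in\overline\Omega$ implies $\chi_b\in\Omega$.

An element $v\in W_I$ fixes $\lambda$, so $v\chi_b=\chi_{vbv^{-1}}$. We may therefore assume that $\chi=\chi_b$ is nonnegative on the simple coroots of $L$. As $\chi\in\overline\Omega$, it is then dominant. For every $a\in W\sigma$ it follows that
\[
\pair{a\chi}{e_\alpha-\alpha^\vee}\leq\pair{\chi}{\sigma^{-1}(e_\alpha-\alpha^\vee)^+}=\pair{\chi}{p\,e_\alpha}.
\]
By convexity the same holds with $b$ in place of $a$, so the bracket in \eqref{eq-identity} is $\leq0$. Thus $p\pair{\chi}{\alpha^\vee}\geq\pair{\lambda}{\alpha^\vee-e_\alpha}>0$ for all $\alpha\in K$, and $\chi\in\Omega$.
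\end{proof}

\begin{proof}[Proof of Th.~\ref{th-generators}]
The conditions in (a) are sufficient, by Prop.~\ref{prop-convex}, Lemma~\ref{lem-omega} and Prop.~\ref{prop-stratum}.

Conversely, let $-\lambda$ be a Hasse generator. Take $a\in\Acal$ and $\alpha\in K$, and let $\delta$ and $a'$ be as in Lemma~\ref{lem-chain}. By part (b) of that lemma, $\delta$ lies in $\Inv(a)$ or in $\Inv(a')$. By Prop.~\ref{prop-stratum}, one of $\pair{\chi_a}{\delta^\vee}$ and $\pair{\chi_{a'}}{\delta^\vee}$ is positive. Parts (c) and (a) of the lemma now give
\[
\pair{\chi_a}{\alpha^\vee}>0\qquad\text{for all }a\in\Acal,\ \alpha\in K .
\]
So $(H_\alpha)$ follows from Lemma~\ref{lem-extremal}. For ampleness, take $a=s_\alpha\sigma\in\Acal$ and $\delta=\sigma^{-1}\alpha$. Then $a=\sigma s_\delta$ and $\delta\in\Inv(\sigma)$, so $\pair{\chi_\sigma}{\delta^\vee}>0$. The determinant computation in the proof of Lemma~\ref{lem-chain}(c) applies to any root $\delta$, and gives $\pair{\chi_a}{\delta^\vee}>0$. Since $a^{-1}\alpha=-\delta$,
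\[
\pair{\lambda}{\alpha^\vee}=p\pair{\chi_a}{\alpha^\vee}+\pair{\chi_a}{\delta^\vee}>0 .
\]
This proves (a).

Let $U$ be the matrix in (b), and write $\lambda=\sum_{\beta\in K}x_\beta\eta(\beta)$. The conditions in (a) read $x>0$ and $Ux<x$. They define an open cone in $V_L$, which meets the image of $X^*(L)$ as soon as it is nonempty. It is nonempty if and only if $\rho(U)<1$.
\end{proof}

\section{Principal purity}\label{sec-pure}
Prop.~\ref{prop-stratum} constrains $\chi_a$ only on $\Inv(a)$. The key step in Th.~\ref{th-pure} is that, on a suitable stratum, these constraints force $\chi_a$ to be dominant. This rests on a lemma about inversion sets.

\subsection{Simple roots and inversions}
For a root $\delta$, put $\hat\delta=\delta/|\delta|$. For $w\in W$, let $\Gamma(w)\subset V$ be the convex cone spanned by $\Phi^+\cap w(-\Phi^+)$.

\begin{lemma}\label{lem-rank2}
Let $w\in W$ and $\beta\in\Delta$ with $w\beta\in\Phi^+$. Then there are $\alpha\in\Delta$ and $t\in(0,1]$ such that $w\hat\beta\in t\hat\alpha+\Gamma(w)$.
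\end{lemma}

\begin{proof}
We use induction on $\ell(w)$ and the usual reduction to rank two. The case $w=1$ is clear. Otherwise choose $\gamma\in\Delta$ with $w\gamma<0$; then $\gamma\neq\beta$. Write $w=w'v$, with $v\in\langle s_\beta,s_\gamma\rangle$ and with $w'\beta$ and $w'\gamma$ positive. Then $v\neq1$, $v\beta>0$ and $\ell(w)=\ell(w')+\ell(v)$. Hence $\Gamma(w)=\Gamma(w')+w'\Gamma(v)$.

Let $m$ be the order of $s_\beta s_\gamma$, and put $l=\ell(v)$, so that $1\leq l\leq m-1$. The normalized positive roots in the plane of $\beta$ and $\gamma$ are unit vectors $r_0,\dots,r_{m-1}$, with $r_j$ at angle $j\pi/m$ from $r_0$. Here $\{r_0,r_{m-1}\}=\{\hat\beta,\hat\gamma\}$. Number them so that those made negative by $v^{-1}$ are $r_0,\dots,r_{l-1}$. Then $v\{\hat\beta,\hat\gamma\}=\{r_l,-r_{l-1}\}$, so $v\hat\beta=r_l$. Now
\[
\sin\frac{l\pi}{m}\;r_l=\sin\frac{\pi}{m}\;r_{m-1}+\sin\frac{(l+1)\pi}{m}\;r_{l-1},
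\]
where the last coefficient is nonnegative and $\sin(l\pi/m)\geq\sin(\pi/m)$. Thus $v\hat\beta\in t_1r_{m-1}+\Gamma(v)$ with $t_1\in(0,1]$. Apply $w'$, and use the induction hypothesis for $w'r_{m-1}$.
\end{proof}

\subsection{The spectral criterion}

\begin{proof}[Proof of Th.~\ref{th-pure}, ``$\Longleftarrow$'']
Let $a\in\Acal$, so that $\rho(N_a)<p$. We look for
\[
\chi=\sum_{\alpha\in K}\eta(\alpha)+\sum_{\beta\in I}y_\beta\eta(\beta)\qquad\text{with}\quad(p-a)\chi\in V_L .
\]
This amounts to $(p-{}^t\!N_a)y=z$, where $z_\beta=\sum_{\alpha\in K}\pair{\eta(\alpha)}{a^{-1}\beta^\vee}\geq0$. The solution $y$ is rational and nonnegative. So $\chi$ is dominant and lies in $\Omega$, and a positive multiple of $(p-a)\chi$ comes from some $\lambda\in X^*(L)$. By Lemma~\ref{lem-omega} and Prop.~\ref{prop-stratum}, $X_a$ has a Hasse invariant of weight $-\lambda$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th-pure}, ``$\Longrightarrow$'']
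Assume $R(G,\mu)\geq p$. Among the $a\in\Acal$ with $\rho(N_a)\geq p$, choose one with $|\Inv(a)|$ maximal. Suppose that $X_a$ has a Hasse invariant, of weight $-\lambda$. By Prop.~\ref{prop-stratum}, $\chi=\chi_a(\lambda)$ is positive on the coroots of $\Inv(a)$. We derive a contradiction in three steps. Note that $N_a$ represents the restriction of $a^{-1}$ to the span of $I^\vee$, followed by the projection along the span of $K^\vee$.

\emph{Step 1: $\pair{\chi}{\alpha^\vee}>0$ for all $\alpha\in K$.}
Let $m$, $\delta$ and $a'$ be as in Lemma~\ref{lem-chain}, and put $J=\{a\alpha,\dots,a^m\alpha\}\subset I$. The matrix $N_a$ preserves the span of $J^\vee$ and is nilpotent on it. So $\rho(N_a)$ is the spectral radius of the principal submatrix indexed by $I\setminus J$. Since $a'^{-1}=s_\delta a^{-1}$ and $\delta$ is a simple root outside $I\setminus J$, this is also a principal submatrix of $N_{a'}$. Hence $\rho(N_{a'})\geq p$. By the choice of $a$ and Lemma~\ref{lem-chain}(b), we have $\delta\in\Inv(a)$. Lemma~\ref{lem-chain}(a) gives the claim.

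\emph{Step 2: $\chi$ is dominant.}
Otherwise the minimum $\kappa$ of $(\chi,\hat\beta)$ over $\beta\in\Delta$ is negative. By Step 1 it is attained at some $\beta\in I$. Let $w_1\in W$ be such that $aw_1\Phi^+$ is the set of roots of $B_1$. Then $\Gamma(w_1)$ is spanned by $\Inv(a)$, so $(\chi,\cdot)$ is nonnegative on it. As $\beta$ is simple for $B_1$, the positive root $a^{-1}\beta$ lies in $w_1\Delta$. Lemma~\ref{lem-rank2} gives $\alpha\in\Delta$ and $t\in(0,1]$ with $a^{-1}\hat\beta\in t\hat\alpha+\Gamma(w_1)$. Using \eqref{eq-expand}, we obtain
\[
p\kappa=(\chi,a^{-1}\hat\beta)\geq t(\chi,\hat\alpha)\geq t\kappa\geq\kappa .
\]
This is impossible, as $\kappa<0$ and $p>1$.

\emph{Step 3.}
Put $r=\rho(N_a)\geq p$. There is a nonzero, nonnegative combination $u$ of $I^\vee$ with $N_au=ru$. Since $a\in\Acal$, we have $a^{-1}u=ru+y$, where $y$ is a nonnegative combination of $K^\vee$. By \eqref{eq-expand} and Step 2,
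\[
\pair{\chi}{y}=(p-r)\pair{\chi}{u}\leq0 .
\]
Step 1 forces $y=0$. Then $r>1$ is an eigenvalue of $a^{-1}$, which has finite order. This is the desired contradiction.
\end{proof}

\section{Classification}\label{sec-class}
In \S\S\ref{sec-bounds}--\ref{sec-A}, $G^{\ad}$ is absolutely simple and $K\neq\emptyset$; the case $K=\emptyset$ of Th.~\ref{th-class} is trivial. We write $\lambda=\sum_{\alpha\in K}x_\alpha\eta(\alpha)$ with real $x_\alpha>0$, and put $x_\alpha=0$ for $\alpha\in I$. Call $\lambda$ a \underline{solution} if $(H_\alpha)$ holds for all $\alpha\in K$. By Th.~\ref{th-generators}, we must decide when a solution exists.

Rescaling $\alpha^\vee$ by a positive number rescales $e_\alpha$ by the same number. So the answer depends only on the Coxeter diagram, on $\sigma$ and on $K$. In particular it is the same for $B_n$ and $C_n$, and it is unchanged by reversing the diagram of type $A$ or $F_4$.

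\subsection{General bounds}\label{sec-bounds}
Coroots of equal length are $W$-conjugate. So $\theta_\alpha$ depends only on the length of $\alpha$, and it is fixed by every diagram automorphism.

\begin{lemma}\label{lem-bounds}
Let $\alpha\in K$ and $\theta=\theta_\alpha$.
\begin{enumerate}
\item If $(p-1)x_\alpha\geq\pair{\lambda}{\theta}$, then $(H_\alpha)$ holds.
\item Suppose that $\pair{\alpha}{\theta}\neq0$ and that $G^{\ad}$ is not split of type $A$. Then $(H_\alpha)$ is equivalent to $px_\alpha>\pair{\lambda}{\theta}$.
\item Suppose that $\pair{\alpha}{\theta}=0$ and that $\lambda$ is a solution. Then $px_\alpha>\pair{\lambda}{\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{eq-series}, each $-a^{-j}\alpha^\vee$ is conjugate to $\theta$, so its pairing with $\lambda$ is at most $\pair{\lambda}{\theta}$. The inequality is strict when $a^j=1$. Hence $\pair{\lambda}{e_\alpha}<\pair{\lambda}{\theta}/(p-1)$.

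(b) The rank is at least two, so $\theta\neq\alpha^\vee$ and $\pair{\alpha}{\theta}=1$. Then $\theta-\alpha^\vee$ is a coroot, and its reflection $s$ exchanges $\theta$ and $\alpha^\vee$. Let $w_0\in W$ be the longest element. The diagram automorphism $-w_0\sigma$ fixes $\theta$, and it also fixes $\alpha$. Indeed, it is trivial in the multi-laced types and in non-split type $A$, while in types $D$ and $E$ only one simple root pairs nontrivially with $\theta$. So $a=sw_0\sigma$ exchanges $\theta$ and $-\alpha^\vee$. The vector
\[
e=\frac{p\theta-\alpha^\vee}{p^2-1}
\]
is dominant because $p\geq2$. Moreover $e-\alpha^\vee=p(\theta-p\alpha^\vee)/(p^2-1)$, so $a^{-1}(e-\alpha^\vee)=pe$. By \eqref{eq-e-a}, $e=e_\alpha$. Thus $\alpha^\vee-e_\alpha$ is a positive multiple of $p\alpha^\vee-\theta$.

(c) Choose $a\in W\sigma$ with $a\theta=-\alpha^\vee$. Put $b=(a+s_\theta a)/2\in\Ccal$ and $\chi=\chi_b$. Then $\pair{b\chi}{\theta-p\alpha^\vee}=\pair{a\chi}{-p\alpha^\vee}=p\pair{\chi}{\theta}$. Therefore $\pair{\lambda}{p\alpha^\vee-\theta}=p^2\pair{\chi}{\alpha^\vee}$, which is positive by Prop.~\ref{prop-convex}.
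\end{proof}

Let $S$ be the positive matrix $(\pair{\eta(\beta)}{\theta_\alpha})_{\alpha,\beta\in K}$. Applying (a) to its positive eigenvector, and (b) and (c) to a solution, gives
\begin{equation}\label{eq-sandwich}
p\geq\rho(S)+1\ \Longrightarrow\ \text{a solution exists}\ \Longrightarrow\ p>\rho(S).
\end{equation}
Split type $A$ is excluded from the second implication only.

\begin{proof}[Proof of Th.~\ref{th-class} when all roots in $K$ have the same length, outside split type $A$]
All rows of $S$ are equal and have sum $c(K)$. So $\rho(S)$ is the integer $c(K)$, and \eqref{eq-sandwich} gives the result.
\end{proof}

\subsection{The multi-laced case}
We may now assume that $K$ contains roots of both lengths. We abbreviate $x_{\alpha_i}$ and $(H_{\alpha_i})$ to $x_i$ and $(H_i)$.

\begin{proof}[Proof of Th.~\ref{th-class}, types $B_n$ and $C_n$]
Take $\alpha_i^\vee=\eps_i-\eps_{i+1}$ for $i<n$ and $\alpha_n^\vee=2\eps_n$. Then $\alpha_n\in K$. Put $\Theta=\pair{\lambda}{\eps_1+\eps_2}=\sum_i c(\alpha_i)x_i$. One has $\pair{\lambda}{\theta_{\alpha_i}}=\Theta$ for $i<n$, and $\pair{\lambda}{\theta_{\alpha_n}}=\Theta+x_1$.

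By Lemma~\ref{lem-bounds}(b),(c), a solution satisfies $px_i>\Theta$ whenever $\alpha_i\in K$. Summing with the weights $c(\alpha_i)$ gives $p>c(K)$.

Conversely, let $p>c(K)$. If $\alpha_1\notin K$ or $p\geq c(K)+2$, then setting $x_\alpha=1$ on $K$ gives a solution, by Lemma~\ref{lem-bounds}(a). There remains the case $\alpha_1\in K$, $p=c(K)+1$. From \eqref{eq-e} one checks that
\[
e_{\alpha_1}=\frac{(p+1)\eps_1+(p-1)\eps_2}{p^2+1},\qquad
\alpha_1^\vee-e_{\alpha_1}=\frac{p}{p^2+1}\big((p-1)\eps_1-(p+1)\eps_2\big).
\]
So $(H_1)$ is equivalent to $px_1>\Theta$. Take $x_1=1-1/p$, $x_n=1+1/p$, and $x_\alpha=1$ on the rest of $K$. Then
\[
\Theta=p-1=px_1,\qquad(p-1)x_n=\Theta+x_1 .
\]
By Lemma~\ref{lem-bounds}(a), the strict inequality $(H_\alpha)$ holds for all $\alpha\in K\setminus\{\alpha_1\}$. A small increase of $x_1$ preserves these inequalities and gives $(H_1)$ as well.
\end{proof}

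\begin{proof}[Proof of Th.~\ref{th-class}, types $G_2$ and $F_4$]
In type $G_2$, the two dominant coroots have coordinates $(2,1)$ and $(3,2)$ in the basis of simple coroots. In type $F_4$, take
\[
\alpha_1^\vee=\eps_2-\eps_3,\quad\alpha_2^\vee=\eps_3-\eps_4,\quad\alpha_3^\vee=\eps_4,\quad\alpha_4^\vee=\tfrac12(\eps_1-\eps_2-\eps_3-\eps_4).
\]
Then $\theta_{\alpha_1}=\theta_{\alpha_2}$ has coordinates $(2,3,4,2)$, and $\theta_{\alpha_3}=\theta_{\alpha_4}$ has coordinates $(1,2,3,2)$.

The positive eigenvector of $S$ is constant on roots of equal length. So $\rho(S)$ is the spectral radius of the $2\times2$ matrix obtained by keeping one row for each length and adding the columns of each length. Up to reversal, the cases are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
\text{Type}&K&c(K)&\text{Rows}&\rho(S)\\\hline
G_2&\Delta&4&(2,1),(3,2)&2+\sqrt3\\\hline
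F_4&\{\alpha_1,\alpha_4\}&4&(2,2),(1,2)&2+\sqrt2\\
F_4&\{\alpha_2,\alpha_4\}&5&(3,2),(2,2)&(5+\sqrt{17})/2\\
F_4&\{\alpha_2,\alpha_3\}&6&(3,4),(2,3)&3+2\sqrt2\\
F_4&\{\alpha_1,\alpha_2,\alpha_4\}&7&(5,2),(3,2)&(7+\sqrt{33})/2\\
F_4&\{\alpha_1,\alpha_2,\alpha_3\}&8&(5,4),(3,3)&4+\sqrt{13}\\
F_4&\Delta&10&(5,6),(3,5)&5+3\sqrt2\\\hline
\end{array}
\]
In each case $c(K)-1<\rho(S)<c(K)$. Hence \eqref{eq-sandwich} decides every prime except $p=c(K)$. It remains to find solutions in cases (c) and (d) of the theorem.

Put $\gamma_1=\eps_1+\eps_2$, $\gamma_2=\eps_1-\eps_2$ and $\gamma_3=\eps_3+\eps_4$. Their coordinates in the simple coroots are $(2,3,4,2)$, $(0,1,2,2)$ and $(0,1,2,0)$. Together with $\alpha_2^\vee$ they are four orthogonal coroots, and half the sum or difference of any two of them is a coroot. So $W$ contains all their signed permutations. The vector
\[
e=\frac{p^3\gamma_1+p^2\gamma_2+p\gamma_3+\alpha_2^\vee}{p^4+1}
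=\frac{(p^3+p^2,\ p^3-p^2,\ p+1,\ p-1)}{p^4+1}
\]
is dominant, and $e-\alpha_2^\vee=p(-p^3\alpha_2^\vee+p^2\gamma_1+p\gamma_2+\gamma_3)/(p^4+1)$ is conjugate to $pe$. Thus $e=e_{\alpha_2}$. Suppose $x_3=0$, and put $\Theta=2x_1+3x_2+2x_4$. With Lemma~\ref{lem-bounds}(b), the inequalities $(H_1)$, $(H_2)$ and $(H_4)$ become
\[
px_1>\Theta,\qquad p^3x_2>p^2\Theta+p(x_2+2x_4)+x_2,\qquad px_4>x_1+2x_2+2x_4 .
\]
For $p=5$ and $(x_1,x_2,x_4)=(0,10,7)$, the last two read $1250>1230$ and $35>34$. For $p=7$ and $(x_1,x_2,x_4)=(3,3,2)$, the three read $21>19$, $1029>983$ and $14>13$.
\end{proof}

\subsection{Split type $A$}\label{sec-A}
Let $G^{\ad}\cong PGL(n)$ and $\alpha_i^\vee=\eps_i-\eps_{i+1}$. Write $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$, so that $x_i=\lambda_i-\lambda_{i+1}$. We use the weighted mean
\[
[y_0,\dots,y_r]=\frac{y_0+p^{-1}y_1+\dots+p^{-r}y_r}{1+p^{-1}+\dots+p^{-r}} .
\]

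\begin{lemma}\label{lem-A}
The inequality $(H_i)$ is equivalent to
\[
[\lambda_i,\lambda_n,\lambda_{n-1},\dots,\lambda_{i+2}]>[\lambda_{i+1},\lambda_1,\lambda_2,\dots,\lambda_{i-1}],
\]
where the two means have $n-i$ and $i$ terms respectively.
\end{lemma}

\begin{proof}
Put $u=(1-p^{i-n})/(1-p^{-n})$ and $v=(1-p^{-i})/(1-p^{-n})$. The vector
\[
e=(up^{-1},\dots,up^{-i},-vp^{i-n},\dots,-vp^{-1})
\]
is dominant, and its entries have sum zero. Subtracting $\alpha_i^\vee$ changes the entries in positions $i$ and $i+1$ to $-v$ and $u$, which yields a permutation of $pe$. So $e=e_{\alpha_i}$. The positive and the negative entries of $\alpha_i^\vee-e$ give the two means, up to a common positive factor.
\end{proof}

In other words, $(H_i)$ holds if and only if some $t\in\RR$ lies strictly between the two means, that is,
\begin{equation}\label{eq-t}
\lambda_i-t>\sum_{j=1}^{n-i-1}p^{-j}(t-\lambda_{n+1-j}),\qquad t-\lambda_{i+1}>\sum_{j=1}^{i-1}p^{-j}(\lambda_j-t).
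\end{equation}
Such a $t$ satisfies $\lambda_{i+1}<t<\lambda_i$, so all terms of both sums are positive. For $i=1$ the condition is simply
\begin{equation}\label{eq-end}
x_1>\sum_{j=1}^{n-2}p^{-j}(\lambda_2-\lambda_{n+1-j}),
\end{equation}
and the case $i=n-1$ is symmetric.

\begin{proof}[Proof of Th.~\ref{th-class}, split type $A$]
Here $\rho(S)=c(K)=|K|$, so a solution exists for $p>|K|$ by \eqref{eq-sandwich}. Assume $p\leq|K|$, so that $n\geq3$, and let $\lambda$ be a solution. Put $\Theta=\lambda_1-\lambda_n$ and $\Theta'=\lambda_2-\lambda_{n-1}$. Let $r$ be the number of $\alpha_i\in K$ with $2\leq i\leq n-2$.

For such an $i$, add the two inequalities \eqref{eq-t} and keep the terms with $j\leq2$. Those with $j=1$ contribute $\Theta/p$. Those with $j=2$ contribute at least
\[
p^{-2}\big((\lambda_{i+1}-\lambda_{n-1})+(\lambda_2-\lambda_i)\big)=p^{-2}(\Theta'-x_i);
\]
when one of them is absent, the corresponding difference is zero. Thus $(p^2+1)x_i>p\Theta+\Theta'$. These $x_i$ have sum $\Theta'$, so
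\begin{equation}\label{eq-inner}
(p^2+1)\Theta'>r(p\Theta+\Theta')\qquad\text{if }r\geq1 .
\end{equation}
In the same way, \eqref{eq-end} and its mirror image give
\begin{equation}\label{eq-outer}
px_i>\Theta-x_i+\Theta'/p\qquad\text{if }i\in\{1,n-1\}\text{ and }\alpha_i\in K .
\end{equation}

\emph{Case 0: $K$ contains neither end of the diagram.} Then $\Theta=\Theta'$ and $r\geq p$, contrary to \eqref{eq-inner}.

\emph{Case 1: $K$ contains one end}, say $\alpha_1$. Then $r\geq p-1$ and $\Theta=x_1+\Theta'$. By \eqref{eq-outer}, $p\Theta+\Theta'>(p+1)^2\Theta'/p$. So \eqref{eq-inner} gives
\[
p-1\leq r<\frac{p(p^2+1)}{(p+1)^2}.
\]
Hence $p^2-2p-1<0$, so $p=2$ and $r=1$. The blocks are therefore $(1,l,m)$ with $m\geq2$. After translating and scaling, the values of $\lambda$ on these blocks are $1+x$, $1$ and $0$. Put $y=2^{-l}$ and $z=1-2^{-m}$. By \eqref{eq-end} and Lemma~\ref{lem-A}, such a $\lambda$ is a solution if and only if
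\[
x>z\qquad\text{and}\qquad\frac1{2z}>\frac{x/2+1-y}{2-y}.
\]
A suitable $x$ exists if and only if $y(2z-1)>z^2+2z-2$. For $m=2$ this says $y>1/8$, that is, $l\leq2$. For $m\geq3$ it fails, because $y\leq1/2$ and $z^2+z>3/2$ when $z\geq7/8$. So Case 1 yields exactly the blocks $(1,1,2)$ and $(1,2,2)$.

\emph{Case 2: $K$ contains both ends.} Then $r\geq p-2$. If $r=0$, then $p=2$ and the blocks are $(1,l,1)$. In this case $(1,0,\dots,0,-1)$ is a solution, by \eqref{eq-end}.

Suppose $r\geq1$. Since $x_1+x_{n-1}=\Theta-\Theta'$, adding the two inequalities \eqref{eq-outer} gives $(p-1)(\Theta-\Theta')>2(p+1)\Theta'/p$. Hence $p\Theta+\Theta'>(p+1)^2\Theta'/(p-1)$, and \eqref{eq-inner} gives
\[
\max(1,p-2)\leq r<\frac{(p-1)(p^2+1)}{(p+1)^2}.
\]
The right side equals $5/9$ for $p=2$ and $5/4$ for $p=3$. For $p\geq5$ it is less than $p-2$, as $p^2-4p-1>0$. So $p=3$, $r=1$, and the blocks are $(1,l,m,1)$.

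Conversely, for $p=3$ let $\lambda$ take the values $5,2,-2,-5$ on these blocks. Every finite partial sum of $\sum_{j\geq2}3^{-j}$ is less than $1/6$. So the right side of \eqref{eq-end} is less than $7/3+4/6=3=x_1$, and likewise at the other end. For $i=l+1$ and $t=0$, both right sides in \eqref{eq-t} are less than $5/3+2/6=2$. Thus $\lambda$ is a solution. This completes the proof of Th.~\ref{th-class}.
\end{proof}

\begin{rmk}\label{rmk-no-admissible}
If $-\lambda$ is $(p,L)$-admissible, then $Sx\leq(p-1)x$, so $\rho(S)\leq p-1$. This fails in cases (a)--(d) of Th.~\ref{th-class}, by the values of $\rho(S)$ found above. In types $B_n$ and $C_n$ with $\alpha_1,\alpha_n\in K$, the positive matrix $S$ has row sums $c(K)$ and $c(K)+1$ in our normalization. Hence $\rho(S)>c(K)$. This justifies Rmk.~\ref{rmk-new}.
\end{rmk}

\subsection{Quasi-constant cocharacters and maximal Levi subgroups}

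\begin{proof}[Proof of Cor.~\ref{cor-qc}]
By Th.~\ref{th-class}, uniform principal purity holds if and only if $c(K)\leq1$. This means that $K$ is empty, or that $K=\{\alpha\}$ with $c(\alpha)=1$. By \S\ref{sec-intro-class}, $c(\alpha)=1$ exactly when the fundamental coweight of $\alpha$ is minuscule or cominuscule. On the other hand, by \cite[Ths.~1.2.1 and 1.2.4]{GK-qc}, the dominant cocharacter $\mu$ is quasi-constant exactly when its image in $G^{\ad}$ is trivial or a multiple of such a coweight.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor-max}]
Suppose that $\gzip$ is principally pure, and let $a\in\Acal$. Then $\rho(N_a)<p$ by Th.~\ref{th-pure}. The first half of the proof of that theorem gives a dominant $\chi\in\Omega$ with $(p-a)\chi=t\,\eta(\alpha)$ for some $t\in\RR$. Now
\[
t\,(\eta(\alpha),\chi)=p|\chi|^2-(a\chi,\chi)>0,
\]
and $(\eta(\alpha),\chi)\geq0$ because both vectors are dominant. So $t>0$, and $\chi_a(\eta(\alpha))\in\Omega$ for every $a\in\Acal$. By Lemma~\ref{lem-omega} and Prop.~\ref{prop-stratum}, every $L$-ample character is a Hasse generator. The last assertion follows from Th.~\ref{th-class}, since $|K|\geq2$ in cases (a)--(d).
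\end{proof}

\end{document}
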